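\documentclass[reqno]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\tr}{\operatorname{tr}}

\title[Sonine formulas of type A and the Wallach set]
{Sonine formulas for Bessel functions of type A and the Wallach set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask for which multiplicities $k,k'>0$ the Bessel function $J_{k'}$ of type $A_{n-1}$ is an average of Bessel functions $J_k$ with respect to probability measures. A conjecture of R\"osler and Voit predicts such a Sonine formula whenever $k'>k$. By comparing the Dunkl-type Riesz distributions for the two multiplicities, we show that $k'$ has to lie in the generalized Wallach set $\{0,k,\ldots,k(n-1)\}\cup\,]k(n-1),\infty[$. The prediction therefore fails for all $n\geq 3$. Our main result is that the Wallach condition is also sufficient for $A_2$, and for $A_3$ if $k'\geq 1$. In every rank it is sufficient for arguments of rank one. The main result rests on a recursion with respect to $n$ which holds for arbitrary multiplicities.
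\end{abstract}

\maketitle

\section{Introduction}

Sonine's integral writes a Bessel function as an average of Bessel functions of smaller index. Formulas of this kind allow one to carry estimates and positivity properties from one parameter to another, and in several variables they arise from inclusions of symmetric spaces. We begin with an example. Let $\F$ be one of $\R,\C,\mathbb H$, put $k=\frac12\dim_\R\F$, and identify $x,z\in\R^n$ with diagonal matrices. The spherical functions of the space $H_n(\F)$ of Hermitian matrices are
$$ J_k(x,z)=\int_{U_n(\F)}e^{\tr(uxu^*z)}\,du, $$
where $\tr$ is the real part of the trace. For $\F=\C$, the integrand depends only on the real part of $uxu^*$. This is a random real symmetric matrix with an $O(n)$-invariant law. If $m_x$ denotes the law of its spectrum, we obtain
\begin{equation}\label{sonine}
J_{k'}(x,z)=\int_{\R^n}J_k(\xi,z)\,dm_x(\xi)\qquad(z\in\C^n)
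\end{equation}
with $(k',k)=(1,\frac12)$. Quaternionic matrices give the pairs $(2,1)$ and $(2,\frac12)$ in the same way.

In Dunkl theory, the Bessel function $J_k$ of the root system $A_{n-1}$ is defined for every multiplicity $k\geq0$. We call $(k',k)$ a \emph{Sonine pair} for $A_{n-1}$ if for each $x\in\R^n$ there is a compactly supported probability measure $m_x$ satisfying \eqref{sonine}. This paper deals with the problem of finding all Sonine pairs.

For $n=2$, Sonine's integral shows that all pairs with $k'\geq k$ occur. For general $n$, the pairs $(k',0)$ occur by R\"osler's theorem \cite{R1} that Dunkl's intertwining operator $V_{k'}$ is positive; its trigonometric analogue was recently proved by McSwiggen and Sahi \cite{MS}. It was long expected that $V_{k'}V_k^{-1}$ is positive whenever $k'\geq k$, which would imply \eqref{sonine}. R\"osler and Voit \cite{RV1} disproved this for $B_n$ by varying the multiplicity on the roots $\pm e_i$, and they obtained partial converse results for Bessel functions of type $B$ in \cite{RV2}. For type $A$, they conjectured in \cite[Section 1]{RV1} that positivity holds for all $k'>k>0$. For $n\geq3$, we are not aware of any earlier Sonine pair with $k'>k>0$ that does not come from matrices over division algebras. The case $k=1$, $k'\in\mathbb N$ is a continuous counterpart of the conjectured Schur positivity of Jack polynomials of index $1/k'$, see \cite{AHW}.

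We shall see that the problem is governed by the generalized Wallach set
$$ W_{k,n}=\{0,k,\ldots,k(n-1)\}\,\cup\,]k(n-1),\infty[\,. $$
By \cite{R2}, this is the set of indices $\mu$ for which the Riesz distribution $R^k_\mu$ of type $A_{n-1}$ is a positive measure. Our main result (Theorem \ref{main}) states the following for $k,k'>0$.
\begin{itemize}
\item If $(k',k)$ is a Sonine pair for $A_{n-1}$, then $k'\in W_{k,n}$.
\item The Sonine pairs for $A_2$ are exactly those with $k'=k$ or $k'\geq2k$.
\item If $k'\geq1$ or $k\geq\frac12$, then $(k',k)$ is a Sonine pair for $A_3$ exactly if $k'=k$, $k'=2k$ or $k'\geq3k$.
\end{itemize}
Thus for all $n\geq3$ and $k>0$, the conjecture of \cite{RV1} fails already on symmetric functions. We also show that in every rank, the Wallach condition is sufficient for \eqref{sonine} at $x=(1,0,\ldots,0)$. We do not decide whether it is sufficient for all $x$ if $n\geq5$, or if $n=4$ and $k'<1$.

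The necessary condition is proved in Section \ref{riesz} by the method of \cite{R2}. The Dunkl--Laplace transform of $R^k_\mu$ does not depend on $k$. A Sonine formula therefore carries $R^{k'}_\mu$ to $R^k_\mu$, and at $\mu=k'$ the first of these is a positive measure concentrated on the coordinate axes. For the converse we follow \cite{R1} in passing to a composition of a forward and a backward heat operator. In Section \ref{rec} we extend this operator to functions of a spectrum together with spectral weights, where it satisfies a recursion in $n$. The recursion uses bordered matrices, which are a familiar tool for a single multiplicity \cite{FR}; see also the recursion for $J_k$ in \cite{GK}. In Section \ref{suff} we combine it with a complete monotonicity argument going back to Scott and Sokal \cite{SS}.

\section{Dunkl theory and Sonine pairs}\label{dunkl}

General references for this section are \cite{D, DX, R1}. We assume throughout that $k,k'>0$. The Dunkl operators of type $A_{n-1}$ are
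$$ T_i(k)=\partial_i+k\sum_{j\neq i}\frac{1-\sigma_{ij}}{x_i-x_j}, $$
where $\sigma_{ij}$ exchanges $x_i$ and $x_j$. The intertwining operator $V_k$ is the degree-preserving automorphism of the vector space of polynomials with $V_k1=1$ and $T_i(k)V_k=V_k\partial_i$. It commutes with $S_n$ and extends to a homeomorphism of $C^\infty(\R^n)$, see \cite{dJ}. By \cite{R1}, $V_kf(x)$ is the integral of $f$ against a probability measure on the convex hull of $S_n\,x$. The Dunkl kernel and the Bessel function are
\begin{equation}\label{series}
E_k(x,z)=\sum_{\nu\in\mathbb N_0^n}V_k(x^\nu)\frac{z^\nu}{\nu!},\qquad J_k(x,z)=\frac1{n!}\sum_{\sigma\in S_n}E_k(\sigma x,z).
\end{equation}
The kernel $E_k$ is positive on $\R^n\times\R^n$ and satisfies $T_i(k)E_k(\,.\,,z)=z_iE_k(\,.\,,z)$. We write $\R_+=\,]0,\infty[$, $\underline s=(s,\ldots,s)$ and $D(x)=x_1\cdots x_n$, and denote the standard basis of $\R^n$ by $(e_i)$. According to \cite[Lemma 3.1]{R2},
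\begin{equation}\label{shift}
E_k(x,z+\underline s)=e^{\langle x,\underline s\rangle}E_k(x,z),\qquad\text{and}\quad E_k(x,-z)\leq1\ \text{ for }x,z\in\overline{\R_+^n}.
\end{equation}

Let $\mathcal P_n$ be the algebra of real symmetric polynomials on $\R^n$. On $\mathcal P_n$, the operator $\frac12\sum_iT_i(k)^2$ acts as
\begin{equation}\label{Lk}
L_k=\frac12\sum_i\partial_i^2+k\sum_{i<j}\frac{\partial_i-\partial_j}{x_i-x_j}.
\end{equation}
It lowers the degree, so that we may define
$$ V:=V_{k'}V_k^{-1},\qquad \Pi:=e^{-L_k}e^{L_{k'}}. $$
Let $\rho_k$ be the probability measure on $\R^n$ whose density is proportional to $e^{-|x|^2/2}\prod_{i<j}|x_i-x_j|^{2k}$. By \cite{D}, the pairing $[f,g]_k=(g(T(k))f)(0)$ satisfies
\begin{equation}\label{fischer}
[f,g]_k=\int_{\R^n}e^{-L_k}f\cdot e^{-L_k}g\;d\rho_k\qquad(f,g\in\mathcal P_n).
\end{equation}
The next lemma adapts arguments of \cite{R1} and \cite[Section 2]{RV1} to symmetric functions.

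\begin{lemma}\label{criterion}
\begin{enumerate}
\item[\rm(1)] Let $x\in\R^n$. A compactly supported probability measure $m_x$ satisfies \eqref{sonine} if and only if $Vf(x)=\int f\,dm_x$ for all $f\in\mathcal P_n$.
\item[\rm(2)] If $\,\Pi f\geq0$ for all nonnegative $f\in\mathcal P_n$, then $(k',k)$ is a Sonine pair for $A_{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The symmetrizations of the polynomials $V_k(x^\nu)$ span $\mathcal P_n$, and $V$ maps them to the symmetrizations of the $V_{k'}(x^\nu)$. So the claim follows by comparing coefficients in \eqref{series}.

(2) The intertwining property gives $[Vf,g]_{k'}=[f,g]_k$ and $L_{k'}V=VL_k$. Hence by \eqref{fischer}, for $f,g\in\mathcal P_n$,
\begin{equation}\label{dual}
\int Vf\cdot g\;d\rho_{k'}=[Ve^{L_k}f,e^{L_{k'}}g]_{k'}=[e^{L_k}f,e^{L_{k'}}g]_k=\int f\cdot\Pi g\;d\rho_k.
\end{equation}
Let $f\geq0$. Choosing for $g$ the symmetrization of $p^2$, we get $\int Vf\cdot p^2\,d\rho_{k'}\geq0$ for every real polynomial $p$. The measure $(1+|Vf|)\rho_{k'}$ has exponential moments, so polynomials are dense in its $L^2$-space. Therefore $Vf\geq0$.

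Now fix $x$. The compactly supported distribution $\varphi\mapsto\frac1{n!}\sum_\sigma V(\varphi\circ\sigma)(x)$ is nonnegative on squares of real polynomials. Every strictly positive smooth function is a limit of such squares in $C^\infty(\R^n)$. As $V1=1$, the distribution is a probability measure, and (1) applies.
\end{proof}

\section{Riesz distributions and the Wallach condition}\label{riesz}

Let $n\geq2$. For ${\rm Re}\,\mu>k(n-1)$, the Riesz measure $R^k_\mu$ is the constant multiple of
$$ D(x)^{\mu-k(n-1)-1}\prod_{i<j}|x_i-x_j|^{2k}\,dx\quad\text{on }\R_+^n $$
for which $\int e^{-\langle x,\underline1\rangle}dR^k_\mu(x)=1$. We use the following results.

\begin{theorem}[{\cite[Section 5]{R2}}]\label{roesler}
\begin{enumerate}
\item[\rm(1)] If ${\rm Re}\,\mu>k(n-1)$ and ${\rm Re}\,z\in\R_+^n$, then $\int E_k(x,-z)\,dR^k_\mu(x)=D(z)^{-\mu}$.
\item[\rm(2)] The map $\mu\mapsto R^k_\mu$ extends to an entire family of tempered distributions with support in $\overline{\R_+^n}$.
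\item[\rm(3)] For $1\leq r\leq n-1$, the distribution $R^k_{kr}$ is the $S_n$-average of the positive measure $R'_{kn}\otimes\delta_0$ on $\R^r\times\R^{n-r}$. Here $R'_{kn}$ is the Riesz measure on $\R^r$ with multiplicity $k$ and index $kn$. For $r=1$ it equals $s^{kn-1}ds/\Gamma(kn)$ on $\R_+$.
\end{enumerate}
\end{theorem}

For a polynomial $f$ put
$$ I^k_\mu(f):=\bigl\langle R^k_\mu,\,e^{-\langle\,.\,,\underline1\rangle}f\bigr\rangle. $$
By (2), this is well defined and entire in $\mu$. Let $\varepsilon_j$ be the $j$-th elementary symmetric polynomial, normalized by $\varepsilon_j(\underline1)=1$. It is the normalized Jack polynomial of the partition $(1^j)$, and Macdonald's integral (\cite{M}, see \cite[Lemma 5.1]{R2}) gives
\begin{equation}\label{macdonald}
I^k_\mu(\varepsilon_j)=\prod_{i=0}^{j-1}(\mu-ik)\qquad(1\leq j\leq n).
\end{equation}

\begin{lemma}\label{transfer}
For all $\mu\in\C$ and all polynomials $f$ we have $I^{k'}_\mu(Vf)=I^k_\mu(f)$. In particular, if $f\in\mathcal P_n$ is homogeneous of degree $d$, then
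\begin{equation}\label{e1}
(nk')_d\,Vf(e_1)=I^k_{k'}(f),
\end{equation}
where $(a)_d=a(a+1)\cdots(a+d-1)$.
\end{lemma}

\begin{proof}
Let ${\rm Re}\,\mu>k(n-1)$ and $\|z\|_1<1$. By \eqref{shift} and Theorem \ref{roesler}(1),
$$ \int e^{-\langle x,\underline1\rangle}E_k(x,z)\,dR^k_\mu(x)=D(\underline1-z)^{-\mu}. $$
Since $|V_k(x^\nu)|\leq\|x\|_\infty^{|\nu|}$, the series \eqref{series} may be integrated termwise. This gives $I^k_\mu(V_k(x^\nu))=\prod_i(\mu)_{\nu_i}$, which extends to all $\mu\in\C$. The right side does not depend on $k$, and the first claim follows. For the second, take $\mu=k'$ and apply Theorem \ref{roesler}(3) with multiplicity $k'$ and $r=1$.
\end{proof}

\begin{lemma}\label{support}
Let $x\in\overline{\R_+^n}$. Every probability measure $m_x$ satisfying \eqref{sonine} is supported in $\overline{\R_+^n}$.
\end{lemma}

\begin{proof}
For $\xi,z\in\R^n$ and $t>0$, the eigenvalue equations and the positivity of $E_k$ yield
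\begin{align*}
\frac{d}{dt}E_k(\xi,tz)&=\langle\xi,z\rangle E_k(\xi,tz)-\frac kt\sum_{i<j}\bigl(E_k(\xi,tz)-E_k(\sigma_{ij}\xi,tz)\bigr)\\
&\geq\Bigl(\langle\xi,z\rangle-\frac kt\binom n2\Bigr)E_k(\xi,tz).
\end{align*}
Hence $J_k(\xi,-te_1)\to\infty$ as $t\to\infty$ whenever $\xi$ has a negative coordinate. On the other hand, $J_{k'}(x,-te_1)\leq1$ by \eqref{shift}. Fatou's lemma now gives the claim.
\end{proof}

\begin{theorem}\label{necessary}
A compactly supported probability measure satisfying \eqref{sonine} for $x=e_1$ exists if and only if $k'\in W_{k,n}$. If $k'\notin W_{k,n}$, then no such measure exists for any $x\in\overline{\R_+^n}$ sufficiently close to $e_1$.
\end{theorem}

\begin{proof}
Suppose that $k'\notin W_{k,n}$, so that $k(j-2)<k'<k(j-1)$ for some $2\leq j\leq n$. We argue as in the Shanbhag--Casalis--Letac principle, in the form used in \cite{R2}. By \eqref{e1} and \eqref{macdonald},
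$$ V\varepsilon_j(e_1)=\frac{k'(k'-k)\cdots(k'-(j-1)k)}{(nk')_j}<0. $$
Thus $V\varepsilon_j(x)<0$ for all $x$ near $e_1$. But if $m_x$ exists for some $x\in\overline{\R_+^n}$, then $V\varepsilon_j(x)=\int\varepsilon_j\,dm_x\geq0$ by Lemmas \ref{criterion}(1) and \ref{support}.

Conversely, let $k'\in W_{k,n}$. The explicit formulas above show that $R^k_{k'}$ is a positive measure which is homogeneous of degree $nk'$ and has no mass at $0$. Let $m$ be the image of the probability measure $e^{-\langle\xi,\underline1\rangle}dR^k_{k'}(\xi)$ under $\xi\mapsto\xi/\langle\xi,\underline1\rangle$. For $f\in\mathcal P_n$ homogeneous of degree $d$, polar coordinates give $I^k_{k'}(f)=(nk')_d\int f\,dm$. By \eqref{e1} and Lemma \ref{criterion}(1), $m$ is the required measure.
\end{proof}

\section{A recursion with respect to the rank}\label{rec}

We now extend $\Pi$ to a larger algebra. For $n\geq1$, let $\mathcal Q_n$ be the real algebra of polynomials in $(y,w)\in\R^n\times\R^n$ generated by
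$$ P_j=\sum_{i=1}^ny_i^j,\qquad M_j=\sum_{i=1}^nw_iy_i^j\qquad(j\geq0). $$
It contains $\mathcal P_n$, and it is graded by the degrees in $y$ and in $w$. As each $y_i$ is a zero of $\prod_l(z-y_l)$, the elements $P_1,\ldots,P_n,M_0,\ldots,M_{n-1}$ generate $\mathcal Q_n$. They are algebraically independent, because their Jacobian is a nonzero multiple of $\prod_{i<j}(y_i-y_j)^2$.

Let $\F\in\{\R,\C,\mathbb H\}$. For $Y=u\,{\rm diag}(y)\,u^*\in H_n(\F)$ with $u\in U_n(\F)$ and $b\in\F^n$, put $w_i=|(u^*b)_i|^2$. Then $P_j=\tr Y^j$ and $M_j=b^*Y^jb$. In this way $\mathcal Q_n$ embeds into the polynomial functions on $H_n(\F)\times\F^n$, and we write $f(Y,b)$ for $f(y,w)$. We equip $H_n(\F)$ with the scalar product $\tr(YY')$.

\begin{lemma}\label{extension}
There are operators $L_k$, $k\in\R$, on $\mathcal Q_n$ which depend affinely on $k$ and satisfy $L_k=\frac12\Delta_Y$ on $H_n(\F)\times\F^n$ for $k=\frac12\dim_\R\F$. They preserve the degree in $w$, lower the degree in $y$ by two, and agree with \eqref{Lk} on $\mathcal P_n$.
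\end{lemma}

\begin{proof}
The gradients with respect to $Y$ are
$$ \nabla P_j=jY^{j-1},\qquad\nabla M_j=\sum_{r+s=j-1}Y^rbb^*Y^s. $$
Hence $\langle\nabla P_i,\nabla P_j\rangle=ijP_{i+j-2}$, $\ \langle\nabla P_i,\nabla M_j\rangle=ijM_{i+j-2}$, and
$$ \langle\nabla M_i,\nabla M_j\rangle=\sum_{r+s=i-1}\ \sum_{r'+s'=j-1}M_{s+r'}M_{s'+r}. $$
These expressions do not depend on $\F$. Next, let $(Z_a)$ be an orthonormal basis of $H_n(\F)$ and $k=\frac12\dim_\R\F$. Then
$$ \sum_aZ_aAZ_a=k\,(\tr A)\,I+(1-k)A\qquad(A\in H_n(\F)). $$
Indeed, by unitary invariance it suffices to check this for diagonal $A$ and the standard basis. It follows that
\begin{align*}
\tfrac12\Delta_YP_j&=\sum_{r+s+t=j-2}\bigl(kP_sP_{r+t}+(1-k)P_{j-2}\bigr),\\
\tfrac12\Delta_YM_j&=\sum_{r+s+t=j-2}\bigl(kP_sM_{r+t}+(1-k)M_{j-2}\bigr).
\end{align*}
By the chain rule, $\frac12\Delta_Y$ thus acts as a differential operator in the free generators of $\mathcal Q_n$, with coefficients in $\mathcal Q_n$ which are affine in $k$. We define $L_k$ for all $k$ by this expression. The statements on degrees can be read off from the formulas. Finally, \eqref{Lk} is affine in $k$, and it is the radial part of $\frac12\Delta_Y$ for $k=\frac12,1,2$. This proves the last claim.
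\end{proof}

We also need the operator
$$ B_k=\sum_{i=1}^n\Bigl(w_i\frac{\partial^2}{\partial w_i^2}+k\frac{\partial}{\partial w_i}\Bigr). $$
It preserves $\mathcal Q_n$, since $B_kM_j=kP_j$ and $\sum_iw_i\,\partial_{w_i}M_r\,\partial_{w_i}M_s=M_{r+s}$. For $k=\frac12\dim_\R\F$ it acts on $H_n(\F)\times\F^n$ as $\frac14\Delta_b$.

For $f\in\mathcal Q_{n+1}$ define
\begin{equation}\label{border}
f^\flat(Y,b,a):=f(X,e_{n+1}),\qquad X=\begin{pmatrix}Y&b\\ b^*&a\end{pmatrix}\in H_{n+1}(\F).
\end{equation}
Block multiplication shows that $f^\flat\in\mathcal Q_n[a]$. This element does not depend on $\F$, because conjugation by $U_n(\F)$ brings $X$ into the real form with $Y={\rm diag}(y)$ and $b_i=\sqrt{w_i}$. We let operators on $\mathcal Q_n$ act on $\mathcal Q_n[a]$ coefficientwise.

\begin{lemma}\label{commute}
For all $k\in\R$, the operators $L_k$ and $B_k$ commute on $\mathcal Q_n$, and
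$$ (L_kf)^\flat=\bigl(L_k+B_k+\tfrac12\partial_a^2\bigr)f^\flat\qquad(f\in\mathcal Q_{n+1}). $$
\end{lemma}

\begin{proof}
Applied to a fixed polynomial, each claim is an identity of degree at most two in $k$. It therefore suffices to consider the three values $k=\frac12,1,2$. For these, the first claim says that $\Delta_Y$ and $\Delta_b$ commute. The second says that $\Delta_X=\Delta_Y+\frac12\Delta_b+\partial_a^2$, which holds because $\tr X^2=\tr Y^2+2|b|^2+a^2$.
\end{proof}

Let $\Pi_n:=e^{-L_k}e^{L_{k'}}$ on $\mathcal Q_n$. This operator extends $\Pi$ and preserves the degree in $w$.

\begin{theorem}\label{recursion}
For all $n\geq1$ and $f\in\mathcal Q_{n+1}$,
$$ (\Pi_{n+1}f)^\flat=e^{-B_k}\,\Pi_n\,e^{B_{k'}}f^\flat. $$
\end{theorem}

\begin{proof}
All exponential series terminate on polynomials. The operator $\partial_a^2$ commutes with all the others, so its two contributions cancel. Thus by Lemma \ref{commute},
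\[ (\Pi_{n+1}f)^\flat=e^{-L_k-B_k}e^{L_{k'}+B_{k'}}f^\flat=e^{-B_k}e^{-L_k}e^{L_{k'}}e^{B_{k'}}f^\flat. \qedhere\]
\end{proof}

\begin{definition}
Let $\Sigma_n=\{q\in\overline{\R_+^n}:\sum_iq_i=1\}$. We call $\Pi_n$ \emph{positive} if it preserves nonnegativity on $\R^n\times\Sigma_n$.
\end{definition}

In this case $\Pi_n$ also preserves nonnegativity on $\R^n\times\overline{\R_+^n}$, since it commutes with dilations of $w$. Every pair of a real symmetric matrix and a unit vector can be brought into the form \eqref{border} by an orthogonal transformation. So for $f\in\mathcal Q_{n+1}$,
\begin{equation}\label{flatpos}
f\geq0\ \text{ on }\R^{n+1}\times\Sigma_{n+1}\quad\Longleftrightarrow\quad f^\flat\geq0\ \text{ on }\R^n\times\overline{\R_+^n}\times\R.
\end{equation}

\section{Sonine formulas for $A_2$ and $A_3$}\label{suff}

The backward heat operator $e^{-B_k}$ in Theorem \ref{recursion} does not preserve positivity. We shall control it by means of generating series. As formal power series in $u=(u_1,\ldots,u_n)$,
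\begin{equation}\label{gen}
e^{\tau B_k}e^{\langle u,w\rangle}=\prod_{i=1}^n(1-\tau u_i)^{-k}\exp\Bigl(\frac{u_iw_i}{1-\tau u_i}\Bigr)\qquad(\tau\in\R),
\end{equation}
as one checks by differentiation in $\tau$. In particular,
\begin{equation}\label{addgamma}
e^{-B_k}e^{B_{k'}}e^{\langle u,w\rangle}=D(\underline1-u)^{k-k'}e^{\langle u,w\rangle}.
\end{equation}
Let $d\gamma_h(s)=s^{h-1}e^{-s}ds/\Gamma(h)$ be the gamma distribution on $\R_+$. For $k'>k$, formula \eqref{addgamma} says that $e^{-B_k}e^{B_{k'}}$ averages over independent $\gamma_{k'-k}$-distributed translations of the $w_i$.

A smooth function $F$ on $\R_+^n$ is completely monotone if $(-\partial)^\nu F\geq0$ for all $\nu$. By the Bernstein--Hausdorff--Widder--Choquet theorem (see \cite{SS}), this holds if and only if $F(t)=\int e^{-\langle t,w\rangle}d\lambda(w)$ for a positive measure $\lambda$ on $\overline{\R_+^n}$. Products and convergent positive integrals of such functions are again completely monotone. We shall use the following consequence.
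\begin{itemize}
\item[$(*)$] Let $\Lambda$ be a linear functional on polynomials in $w$. Suppose that $\Lambda(e^{\langle u,\,.\,\rangle})$ is the Taylor series of $F(\underline1-u)$ at $u=0$, where $F$ is completely monotone. Then $\Lambda(\varphi)\geq0$ whenever $\varphi\geq0$ on $\overline{\R_+^n}$.
\end{itemize}
Indeed, $\Lambda(\varphi)=\int\varphi(w)e^{-\langle w,\underline1\rangle}d\lambda(w)$.

For $q\in\overline{\R_+^n}\setminus\{0\}$ put $N_q(t)=\sum_iq_i/t_i$. The case $\beta=\theta$ of the next lemma is essentially the series extension argument of \cite{SS}. We give a full proof.

\begin{lemma}\label{cm}
Let $0<\beta\leq\theta$ and $r\geq0$. The function
$$ F(t)=D(t)^{-\theta}\,N_q(t)^{-\beta}\,e^{-r/N_q(t)} $$
is completely monotone on $\R_+^n$ if $\theta\geq\frac12$, and also if $n=2$ and $r=0$.
\end{lemma}

\begin{proof}
For $n=2$ write $\ell(t)=q_2t_1+q_1t_2=D(t)N_q(t)$. If also $r=0$, then $F=D^{\beta-\theta}\ell^{-\beta}$. This is a product of nonpositive powers of linear forms with nonnegative coefficients, and so it is completely monotone.

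Now let $\theta\geq\frac12$. For $\beta<\theta$ we have
$$ N_q^{\theta-\beta}=\frac1{\Gamma(\theta-\beta)}\int_0^\infty s^{\theta-\beta-1}e^{-s/N_q}\,ds, $$
so we may assume that $\beta=\theta$. We may also assume that all $q_i>0$, since a variable with $q_i=0$ only contributes the factor $t_i^{-\theta}$. The case $n=1$ is clear. For $n=2$, we rescale $q$ and $r$ so that $q_1+q_2=1$. Completing the square then gives
$$ F(t)=\frac{\ell(t)^{\frac12-\theta}}{\sqrt\pi}\int_\R\exp\Bigl(-t_1\bigl(\sqrt{q_1r}+\sqrt{q_2}\,s\bigr)^2-t_2\bigl(\sqrt{q_2r}-\sqrt{q_1}\,s\bigr)^2\Bigr)ds, $$
which is completely monotone.

For $n\geq3$ put $\tau=(q_{n-1}/t_{n-1}+q_n/t_n)^{-1}$. Then
$$ F(t)=\widetilde F(t_1,\ldots,t_{n-2},\tau)\cdot\Bigl(\frac{\tau}{t_{n-1}t_n}\Bigr)^{\theta}, $$
where $\widetilde F$ is the function of $n-1$ variables belonging to $(q_1,\ldots,q_{n-2},1)$. By induction, $\widetilde F$ is the Laplace transform of a positive measure. So $F$ is a positive integral of functions
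$$ e^{-(t_1w_1+\cdots+t_{n-2}w_{n-2})}\cdot(t_{n-1}t_n)^{-\theta}\,\tau^{\theta}e^{-\tau w_{n-1}},\qquad w\in\overline{\R_+^{n-1}}. $$
These are completely monotone by the case $n=2$.
\end{proof}

The following step holds in every rank. It produces the endpoint $kn$ of the continuous part of $W_{k,n+1}$.

\begin{proposition}\label{step}
Let $n\geq2$, and suppose that $\Pi_n$ is positive. Then $(k',k)$ is a Sonine pair for $A_n$ in each of the following cases:
\begin{enumerate}
\item[\rm(1)] $k'=2k$;
\item[\rm(2)] $k'\geq kn$, and in addition $n=2$ or $k'\geq\frac12$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f\in\mathcal P_{n+1}$ be nonnegative, and fix $\xi\in\R^n$ and $a\in\R$. The polynomial $g:=f^\flat(\,.\,,\,.\,,a)\in\mathcal Q_n$ is nonnegative on $\R^n\times\overline{\R_+^n}$. Let $\delta$ denote restriction to $w=0$. For $Y={\rm diag}(\xi)$ and $b=0$, the matrix in \eqref{border} has spectrum $(\xi,a)$. Hence by Theorem \ref{recursion},
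\begin{equation}\label{atzero}
\Pi f(\xi,a)=\bigl(\delta\,e^{-B_k}\,\Pi_n\,e^{B_{k'}}g\bigr)(\xi).
\end{equation}
By Lemma \ref{criterion}(2), it suffices to show that this is nonnegative.

(1) Formulas \eqref{gen} and \eqref{addgamma} show that $\delta e^{-B_k}e^{B_{2k}}=\delta e^{B_k}$, and that this operator is integration in $w$ against $\gamma_k^{\otimes n}$. Further, $\delta$ commutes with $L_k$, because $L_k$ preserves the degree in $w$. Using Lemma \ref{commute}, we obtain
$$ \delta e^{-B_k}\Pi_ne^{B_{2k}}=e^{-L_k}\,\delta e^{-B_k}e^{B_{2k}}\,e^{L_{2k}}=e^{-L_k}\,\delta e^{B_k}\,e^{L_{2k}}=\delta e^{B_k}\Pi_n. $$
So \eqref{atzero} equals $\int\Pi_ng(\xi,w)\,d\gamma_k^{\otimes n}(w)\geq0$.

(2) Let $\pi_k$ be the Dirichlet distribution on $\Sigma_n$ with all parameters equal to $k$. Let $S$ be the operator which multiplies the homogeneous part of degree $d$ in $w$ by $(-1)^d(kn)_d$. By \eqref{gen},
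$$ \delta e^{-B_k}w^\nu=(-1)^{|\nu|}\prod_{i=1}^n(k)_{\nu_i}=\int_{\Sigma_n}S(w^\nu)\,d\pi_k(w). $$
As $S$ commutes with $\Pi_n$, formula \eqref{atzero} becomes
$$ \Pi f(\xi,a)=\int_{\Sigma_n}\Pi_nG(\xi,q)\,d\pi_k(q),\qquad G:=Se^{B_{k'}}g\in\mathcal Q_n. $$
It remains to show that $G\geq0$ on $\R^n\times\Sigma_n$. Fix $q\in\Sigma_n$ and consider the functional $\Lambda(\varphi)=(Se^{B_{k'}}\varphi)(q)$. With $t=\underline1-u$ we have $\sum_iq_iu_i/t_i=N_q(t)-1$. Thus by \eqref{gen} and the binomial series,
$$ \Lambda(e^{\langle u,\,.\,\rangle})=D(t)^{-k'}\sum_{d=0}^\infty\frac{(-1)^d(kn)_d}{d!}\bigl(N_q(t)-1\bigr)^d=D(t)^{-k'}N_q(t)^{-kn}. $$
This function of $t$ is completely monotone by Lemma \ref{cm} with $\theta=k'$, $\beta=kn$ and $r=0$. Now $(*)$ gives $G(y,q)=\Lambda(g(y,\,.\,))\geq0$.
\end{proof}

We turn to the positivity of $\Pi_2$ and $\Pi_3$. For $\xi\in\R^2$ and $s>0$, let $y_1>y_2$ be the zeros of $(z-\xi_1)(z-\xi_2)-s$. Both $\xi_j$ lie between $y_2$ and $y_1$. Hence there are unique vectors $q^1,q^2\in\Sigma_2$ with $\langle q^j,y\rangle=\xi_j$. Note that $y,q^1,q^2$ depend only on $\xi$ and $s$.

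\begin{lemma}\label{two}
Let $k'>k$. Then for $g\in\mathcal Q_2$,
\begin{equation}\label{pi2}
\Pi_2g(\xi,w)=\int_0^\infty g\bigl(y,\,w_1q^1+w_2q^2\bigr)\,d\gamma_{k'-k}(s).
\end{equation}
In particular, $\Pi_2$ is positive.
\end{lemma}

\begin{proof}
On $\mathcal Q_1$ we have $L_k=\frac12\partial_y^2$ for all $k$, so $\Pi_1$ is the identity. Theorem \ref{recursion} thus gives $(\Pi_2g)^\flat=e^{-B_k}e^{B_{k'}}g^\flat$. In the notation of \eqref{border}, the free generators of $\mathcal Q_2$ satisfy
$$ P_1^\flat=Y+a,\qquad P_2^\flat=Y^2+a^2+2|b|^2,\qquad M_0^\flat=1,\qquad M_1^\flat=a. $$
By \eqref{addgamma}, $\Pi_2g$ is therefore obtained by replacing $P_2$ with $P_2+2s$, keeping $P_1,M_0,M_1$ fixed, and integrating against $d\gamma_{k'-k}(s)$. This holds on $\R^2\times\Sigma_2$, and then everywhere, since both operations preserve the degree in $w$. The substitution $(\xi,w)\mapsto(y,w_1q^1+w_2q^2)$ has exactly this effect on the four generators.
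\end{proof}

\begin{proposition}\label{three}
If $k'\geq\max(2k,1)$, then $\Pi_3$ is positive.
\end{proposition}

\begin{proof}
In view of Theorem \ref{recursion} and \eqref{flatpos}, it suffices to show that $e^{-B_k}\Pi_2e^{B_{k'}}$ preserves nonnegativity on $\R^2\times\overline{\R_+^2}$. Let $g\in\mathcal Q_2$ be nonnegative on this set, and fix a point $(\xi,r)$ in it. In \eqref{pi2}, the vectors $y,q^1,q^2$ do not depend on $w$. Hence
\begin{equation}\label{pi3}
\bigl(e^{-B_k}\Pi_2e^{B_{k'}}g\bigr)(\xi,r)=\int_0^\infty\Lambda_s\bigl(g(y,\,.\,)\bigr)\,d\gamma_{k'-k}(s),
\end{equation}
where
$$ \Lambda_s(\varphi):=e^{-B_k}\bigl[w\mapsto(e^{B_{k'}}\varphi)(w_1q^1+w_2q^2)\bigr](r). $$
Put $t=\underline1-u$ and $N_j=N_{q^j}(t)$. For $\varphi=e^{\langle u,\,.\,\rangle}$, formula \eqref{gen} shows that the function in square brackets is
$$ D(t)^{-k'}\exp\bigl(w_1(N_1-1)+w_2(N_2-1)\bigr). $$
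The $N_j-1$ are power series in $u$ without constant term. So we may apply \eqref{gen} once more, with $\tau=-1$, and obtain
\begin{equation}\label{factor}
\Lambda_s(e^{\langle u,\,.\,\rangle})=\prod_{j=1}^2e^{r_j}\,D(t)^{-k'/2}\,N_j^{-k}\,e^{-r_j/N_j}.
\end{equation}
Each of the two factors is completely monotone by Lemma \ref{cm} with $\theta=k'/2$ and $\beta=k$. By $(*)$, the integrand in \eqref{pi3} is nonnegative.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $k,k'>0$.
\begin{enumerate}
\item[\rm(1)] If $n\geq2$ and $(k',k)$ is a Sonine pair for $A_{n-1}$, then $k'\in W_{k,n}$.
\item[\rm(2)] $(k',k)$ is a Sonine pair for $A_2$ if and only if $k'\in\{k\}\cup[2k,\infty[$.
\item[\rm(3)] Suppose that $k'\geq1$ or $k\geq\frac12$. Then $(k',k)$ is a Sonine pair for $A_3$ if and only if $k'\in\{k,2k\}\cup[3k,\infty[$.
\end{enumerate}
\end{theorem}

\begin{proof}
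Theorem \ref{necessary} gives (1) as well as the necessity in (2) and (3). For $k'=k$ one takes $m_x=\delta_x$.

Let $k'\geq2k$. Then $\Pi_2$ is positive by Lemma \ref{two}, and Proposition \ref{step}(2) with $n=2$ completes the proof of (2).

Finally, let $k'=2k$ or $k'\geq3k$. Under either hypothesis of (3) we have $k'\geq1$, so $\Pi_3$ is positive by Proposition \ref{three}. Now Proposition \ref{step} with $n=3$ shows that $(k',k)$ is a Sonine pair for $A_3$.
\end{proof}

\begin{remarks}
1. By part (1), a pair which is a Sonine pair in every rank has an integer ratio $k'/k$. The matrix examples in the introduction have the ratios $2$ and $4$.

2. For $A_2$ the proof gives an explicit formula. Let $k'\geq2k$. Identities \eqref{pi3} and \eqref{factor} do not require $k'\geq1$, and for $r=0$ the right side of \eqref{factor} is
$$ (t_1t_2)^{2k-k'}\prod_{j=1}^2\bigl(q^j_2t_1+q^j_1t_2\bigr)^{-k}. $$
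Let $s_0,\ldots,s_4$ be independent gamma variables with parameters $k'-k$, $k$, $k$, $k'-2k$, $k'-2k$, where a variable with parameter $0$ is zero. For $\xi\in\R^3$, let $y_1,y_2$ be the zeros of $(z-\xi_1)(z-\xi_2)-s_0$, and let $x\in\R^3$ consist of the zeros of
$$ (z-\xi_3)(z-y_1)(z-y_2)-s_1(z-\xi_1)-s_2(z-\xi_2)-s_3(z-y_1)-s_4(z-y_2). $$
By \eqref{atzero}, $\Pi f(\xi)$ is the expectation of $f(x)$ for all $f\in\mathcal P_3$.

3. By Proposition \ref{step}, the continuous part of the Wallach set and its point $2k$ would be settled in higher rank, for $k'\geq\frac12$, by the positivity of $\Pi_n$ for $n\geq4$. We have not proved this. Our proof for $\Pi_3$ uses that the substitution in \eqref{pi2} is linear in $w$, which is a special feature of $\Pi_2$.
\end{remarks}

\end{document}
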